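\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\GeV}{\;\mathrm{GeV}}

\title{Exact Einstein frame, graceful exit and reheating in quadratic
metric-affine gravity with derivative couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metric-affine $\cR^2$ gravity with an inflaton whose derivatives couple to the
Ricci scalar, the Ricci tensor and the co-Ricci tensor. A redefinition of the connection
shows that the full theory is exactly general relativity with a $k$-essence field, whose
Lagrangian we obtain in closed form. In the minimal model we find all couplings for which
homogeneous states are free of ghosts, gradient instabilities and superluminal modes at
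every energy density and for every non-negative potential. We also give a necessary and
sufficient condition for a regular exit from inflation. At large derivative coupling the
parameter range considered previously violates it, while other couplings with the same
slow-roll predictions satisfy it. Finally, without expanding in the kinetic term, we derive
an upper bound on the reheating temperature that becomes optimal for a large $\cR^2$
coefficient.
\end{abstract}

\section{Introduction}

Inflation~\cite{Starobinsky,Guth,Linde} accounts for the primordial perturbations through
the quantum fluctuations of a slowly rolling scalar field~\cite{Mukhanov}. Its predictions
depend on how this field couples to curvature. Derivative couplings~\cite{Amendola,Germani}
increase the friction acting on the inflaton and can raise the spectral index, which is the
direction favoured when recent CMB and BAO data are combined~\cite{Balkenhol}. A model must
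also bring the inflaton to the minimum of its potential. In the metric formulation a large
derivative coupling has difficulties at this stage, since the squared sound speed turns
negative during the oscillations~\cite{Ema}.

In metric-affine gravity the connection is an independent field, and an $\cR^2$ term lowers
the tensor-to-scalar ratio without adding a degree of freedom~\cite{Enckell,Antoniadis}.
Gialamas, Katsoulas and Tamvakis~\cite{GKT} combined this term with derivative couplings.
They found that the quadratic and quartic potentials become viable, and they estimated the
maximum reheating temperature of the quadratic model. Their analysis omits the co-Ricci
coupling and uses the Einstein-frame action at first order in the kinetic term, as does the
extension that includes the Holst invariant~\cite{KT}.

Several exact results are available without the $\cR^2$ term. For the couplings to the Ricci
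scalar and tensor, the disformal map was found by Gal'tsov and Zhidkova~\cite{GZ} for
vanishing potential, and in~\cite{GKLP} for one ratio of the couplings. With the co-Ricci
coupling included, Aoki and Shimada~\cite{AS1,AS2} eliminated the connection and obtained a
degenerate higher-order scalar-tensor theory. Nezhad and R\"as\"anen~\cite{NR} gave its
Einstein frame to second order in the kinetic term, in a form that contains second
derivatives of the scalar. With the $\cR^2$ term but without derivative couplings,
Lahanas~\cite{Lahanas} bounded the reheating temperature beyond slow roll, improving
on~\cite{GL}.

The expansion in the kinetic term cannot describe the exit from inflation. At large
coupling its parameter is of the order of the slow-roll parameter $\epsilon$, and inflation
ends at $\epsilon=1$. In this paper we treat the complete action of~\cite{GKT} without that
expansion. We show that it is exactly equivalent to general relativity (GR) with the
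$k$-essence Lagrangian~\eqref{P}. We then classify the couplings for which the scalar is
stable and subluminal at all energy densities, eqs.~\eqref{C1} and~\eqref{C2}, and derive
the criterion~\eqref{exit} for a regular exit. For the couplings adopted in~\cite{GKT}, with
the $\cR^2$ coefficient $\beta$ held fixed, a sufficiently large derivative coupling makes
the solution singular before the inflaton reaches the minimum. The couplings selected by our
classification avoid this at any strength and have the same leading predictions. For them we
obtain the bound~\eqref{rhobound} on the energy density at the end of inflation. It implies
the bound of~\cite{Lahanas} for the minimal model, and shows that the estimate of this energy
density in~\cite{GKT} is too high by a factor $3/2$ at large $\beta$.

Section~\ref{model} derives the Einstein frame and section~\ref{stability} classifies the
stable couplings. The exit and the predictions of inflation are treated in
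section~\ref{inflation}, and the reheating temperature in section~\ref{reheating}.
Section~\ref{summary} contains our conclusions.

We use the signature $(-,+,+,+)$ and units with $M_{\rm P}=2.435\times10^{18}\GeV=1$.

\section{The model}
\label{model}

We regard the connection as a set of matrices
$(\Gamma_\gamma)^\alpha{}_\beta=\Gamma^\alpha{}_{\gamma\beta}$. Its curvature, and the Ricci
and co-Ricci tensors, are
\be
\cR^\alpha{}_{\beta\gamma\delta}
=\big(\partial_\gamma\Gamma_\delta-\partial_\delta\Gamma_\gamma
+[\Gamma_\gamma,\Gamma_\delta]\big)^\alpha{}_\beta\,,\qquad
\cR_{\mu\nu}=\cR^\rho{}_{\mu\rho\nu}\,,\qquad
\widehat\cR^\mu{}_\nu=g^{\alpha\beta}\cR^\mu{}_{\alpha\beta\nu}\,,
\ee
and $\cR=g^{\mu\nu}\cR_{\mu\nu}$. With $X_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$ and
$X=g^{\mu\nu}X_{\mu\nu}$, the action is\footnote{We normalize $\alpha_2$ and $\alpha_3$ as
in~\cite{NR}. The Einstein-frame formulas of~\cite{GKT}, including
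$\tilde\alpha=4\alpha_1+\alpha_2$, correspond to this normalization.}
\be
\label{action}
\mathcal S=\int\dd^4x\sqrt{-g}\left[\frac{f(\phi)+\alpha_1X}{2}\,\cR
+\frac12\big(\alpha_2\cR^{\mu\nu}+\alpha_3\widehat\cR^{\mu\nu}\big)X_{\mu\nu}
+\frac\beta4\cR^2-\frac{K(\phi)}2X-V(\phi)\right].
\ee
We take $f>0$, $V\ge0$ and $\beta\ge0$, and for the moment leave the connection
unconstrained. It is convenient to define
\be
\label{kappas}
(\kappa_1,\kappa_2,\kappa_3)=(-\alpha_1,\alpha_2,-\alpha_3)\,,\qquad
a=\kappa_2+\kappa_3\,,\qquad b=\kappa_2\kappa_3\,,\qquad \kappa=4\kappa_1-a\,.
\ee
For $\alpha_3=0$, $\kappa$ is the parameter $-\tilde\alpha$ of~\cite{GKT}.

We replace $\cR^2$ by $2\chi\cR-\chi^2$, with $\chi$ an auxiliary field, so that the
coefficient of $\cR/2$ becomes $A=f+\beta\chi+\alpha_1X$. The three curvature terms then
factorize,
\be
\label{factor}
A\cR+\big(\alpha_2\cR^{\mu\nu}+\alpha_3\widehat\cR^{\mu\nu}\big)X_{\mu\nu}
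=\Lambda^\gamma{}_\alpha\big(Ag^{\beta\delta}+\kappa_2X^{\beta\delta}\big)
\cR^\alpha{}_{\beta\gamma\delta}\,,\qquad
\Lambda^\gamma{}_\alpha=\delta^\gamma_\alpha+\frac{\kappa_3}{A}X^\gamma{}_\alpha\,.
\ee
Indeed, the term linear in $\kappa_3$ on the right is
$-\kappa_3\widehat\cR^{\mu\nu}X_{\mu\nu}$. The term proportional to $\kappa_2\kappa_3$
vanishes, because it contracts $\partial^\gamma\phi\,\partial^\delta\phi$ with an
antisymmetric pair of indices.

The factor $\Lambda$ can be absorbed in the connection. We define
\be
\label{Gprime}
\Gamma'_\gamma=\Lambda\Gamma_\gamma\Lambda^{-1}+\Lambda\,\partial_\gamma\Lambda^{-1}\,.
\ee
This is the usual $GL(4)$ transformation of metric-affine gravity~\cite{Hehl}, applied here
to the connection alone. Since $\Lambda$ is a tensor, $\Gamma'$ is again a connection, and
its curvature matrix is $\Lambda\cR_{\gamma\delta}\Lambda^{-1}$. Its Ricci tensor therefore
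obeys $\cR'_{\mu\delta}\Lambda^\mu{}_\beta
=\Lambda^\gamma{}_\alpha\cR^\alpha{}_{\beta\gamma\delta}$, and~\eqref{factor} equals
$M^{\mu\nu}\cR'_{\mu\nu}$ with
\be
M^{\mu\nu}=Ag^{\mu\nu}+(a-by)X^{\mu\nu}\,,\qquad y\equiv-X/A\,.
\ee
The co-Ricci tensor no longer appears. We shall use the functions
\be
\sigma=(1-\kappa_2y)(1-\kappa_3y)\,,\quad s=\sqrt\sigma\,,\quad
D=\sigma+\frac y2\frac{\dd\sigma}{\dd y}=1-\frac32ay+2by^2\,,\quad w=1-\kappa_1y\,.
\ee

The Einstein-frame metric is defined by $\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,M^{\mu\nu}$. From
$\det M^\mu{}_\nu=A^4\sigma$ we find
\be
\label{map}
\sqrt{-q}=A^2s\sqrt{-g}\,,\qquad q^{\mu\nu}=\frac{M^{\mu\nu}}{A^2s}\,,\qquad
Y\equiv-q^{\mu\nu}X_{\mu\nu}=y\,s(y)\,,\qquad \frac{\dd Y}{\dd y}=\frac Ds\,.
\ee
We work with $A>0$, on the interval around $y=0$ where $\sigma>0$ and $D>0$. There $\Lambda$
is invertible, $Y$ determines $y$, and the original fields are recovered from
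\be
g^{\mu\nu}=A\left[s\,q^{\mu\nu}-\frac{a-by}{\sigma}\,
q^{\mu\alpha}q^{\nu\beta}X_{\alpha\beta}\right],\qquad \beta\chi=Aw-f\,.
\ee
The change of variables $(g,\chi,\Gamma)\to(q,A,\Gamma')$ is thus invertible, whatever the
signs of the couplings and the causal character of $\partial_\mu\phi$. In terms of $u=1/A$
the action reads
\be
\mathcal S=\int\dd^4x\sqrt{-q}\left[\frac12q^{\mu\nu}\cR'_{\mu\nu}
+\frac1s\left(\frac{Kyu}{2}-Vu^2-\frac{(w-fu)^2}{4\beta}\right)\right].
\ee
The connection enters only through the Einstein--Hilbert term, so up to a projective mode it
is the Levi-Civita connection of $q$. The field $u$ appears quadratically, and its equation
gives
\be
\label{u}
u=\frac{fw+\beta Ky}{f^2+4\beta V}\,.
\ee
We arrive at $\mathcal S=\int\dd^4x\sqrt{-q}\,[R(q)/2+P(\phi,Y)]$, with
\be
\label{P}
\boxed{\;P=\frac{\frac12Kf\,y\,(1-\kappa_1y)+\frac14\beta K^2y^2-V(1-\kappa_1y)^2}
{(f^2+4\beta V)\sqrt{(1-\kappa_2y)(1-\kappa_3y)}}\,,\qquad
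Y=y\sqrt{(1-\kappa_2y)(1-\kappa_3y)}\;}
\ee
No approximation has been made. For $\beta=0$ there is no auxiliary field, $u=w/f$ holds
identically, and the same result follows.

Equation~\eqref{P} also covers two constrained formulations. If the torsion vanishes and
$\alpha_3=0$, then $\Gamma'=\Gamma$ and nothing changes. In Einstein--Cartan gravity the
connection is metric compatible, so $\widehat\cR_{\mu\nu}=-\cR_{\mu\nu}$ and the action
depends only on $\alpha_2-\alpha_3$. We may then split this coupling evenly,
\be
\label{EC}
\kappa_2=\kappa_3=\tfrac12(\alpha_2-\alpha_3)\qquad\text{(Einstein--Cartan)}\,.
\ee
With this choice
$q^{\mu\nu}=\tilde\Lambda^\mu{}_\alpha\tilde\Lambda^\nu{}_\beta\,g^{\alpha\beta}$, where
$\tilde\Lambda=\Lambda/\sqrt{As}$. Using $\tilde\Lambda$ in~\eqref{Gprime} gives the same
curvature, and maps the connections compatible with $g$ onto those compatible with $q$.
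Hence~\eqref{P} holds with the values~\eqref{EC}. The Einstein--Cartan theory is therefore
not the $\alpha_3=0$ theory with which it is identified in~\cite{NR,GKT}. The reason is that a
disformal transformation at fixed $\Gamma$ does not preserve metric compatibility. The two
Lagrangians first differ at order $Y^2$. The torsion-free theory with $\alpha_3\ne0$ is
inequivalent to the unconstrained one~\cite{NR}, and we do not treat it.

From now on we take $f=K=1$ and constant couplings, as in~\cite{GKT}. With
$\ell=\kappa_1-\beta/2$,
\be
\label{split}
P=\frac{P_0+VQ}{1+4\beta V}\,,\qquad P_0=\frac{y(1-\ell y)}{2s}\,,\qquad Q=-\frac{w^2}{s}\,.
\ee
For small $Y$,
\be
\label{series}
P_0=\frac Y2+\frac{a-\ell}{2}Y^2+\dots,\qquad Q=-1+\frac\kappa2Y+\Delta Y^2+\dots,\qquad
\Delta=\frac{3a^2}{8}+\frac b2-(\kappa_1-a)^2\,.
\ee
For $\alpha_3=0$ this reproduces the expansion of~\cite{GKT}. In particular
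$P=-\bar U+\bar KY/2+\mathcal O(Y^2)$, with
\be
\bar U=\frac{V}{1+4\beta V}\,,\qquad \bar K=\frac{1+\kappa V}{1+4\beta V}\,.
\ee

A simple example is $\kappa_1=\kappa_2=\kappa_3=\kappa/2$. This is the coupling
$\frac\kappa2\mathcal G^{\mu\nu}X_{\mu\nu}$ to the metric-affine Einstein tensor
$\mathcal G_{\mu\nu}=\frac12(\cR_{\mu\nu}-\widehat\cR_{\mu\nu}-g_{\mu\nu}\cR)$. Here $s=w$
and $\kappa y=1-\sqrt{1-2\kappa Y}$. For $\beta=0$ we obtain
\be
\label{DBI}
P=-V+\frac{1+\kappa V}{2\kappa}\left(1-\sqrt{1-2\kappa Y}\right),
\ee
so the metric-affine version of the model of~\cite{Germani} has a kinetic term of the
Dirac--Born--Infeld type~\cite{ST}.

\section{Stability}
\label{stability}

On a homogeneous background $Y=\dot\phi^2$, where the dot refers to Einstein-frame time. The
tensor modes are those of GR. The energy density and sound speed of the scalar are~\cite{GM}
\be
\rho=2YP_Y-P\,,\qquad c_s^2=\frac{P_Y}{\rho_Y}\,,\qquad \rho_Y=P_Y+2YP_{YY}\,,
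\ee
and there are no ghosts or gradient instabilities when $\rho_Y>0$ and $P_Y>0$.

Let $y_+$ be the first positive zero of $D$, with $y_+=\infty$ if there is none. Since
$\dd(y^2\sigma)/\dd y=2yD$, the function $\sigma$ stays positive up to and including a finite
$y_+$. We call a state $(V,y)$ \emph{regular} if $y<y_+$ and both $u$ and $\rho_Y$ are
positive on $[0,y]$. Then $P_Y>0$ as well, because
$\partial_Y(\sqrt YP_Y)=\rho_Y/(2\sqrt Y)$. We denote by $\rho_c(V)$ the supremum of $\rho$
over the regular states with a given $V$.

We call the theory \emph{complete} if $\rho_c(V)=\infty$ for all $V\ge0$. We call it
\emph{admissible} if, in addition, $c_s\le1$ in every regular state, that is, if
$P_{YY}\ge0$. The theory without derivative couplings is clearly admissible, and we exclude
it in the rest of this section.

Each term in~\eqref{split} has the form $G(y)/s=Z/Y$, where $Z=yG$ is a polynomial.
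Equation~\eqref{map} gives
\be
\label{ZG}
\frac{\partial}{\partial Y}\frac Gs=\frac{Z'}{yD}-\frac{G}{y\sigma}\,,\qquad
\left(2Y\frac{\partial}{\partial Y}-1\right)\frac Gs=\frac{2sZ'}{D}-\frac{3G}{s}\,,
\ee
where in this section primes denote $\dd/\dd y$. For the combination $P_0+VQ$,
\be
\label{Zprime}
Z'=y\left(1-\tfrac32\ell y\right)+V(1-\kappa_1y)(3\kappa_1y-1)\,.
\ee

\subsection{Necessary conditions}

Completeness requires that, for every $V$, the energy density increases without bound on the
whole interval $[0,y_+)$.

Suppose first that $\kappa_2,\kappa_3\le0$, so that $y_+=\infty$. If $b>0$, the terms of the
second expression in~\eqref{ZG} that grow with $y$ cancel, and $\rho$ is bounded. If $b=0$,
\be
2YQ_Y-Q=\frac{w}{sD}\left[1-\tfrac52ay+3\kappa_1y\left(1-\tfrac12ay\right)\right].
\ee
This function equals $1$ at $y=0$. At large $y$ it tends to $-\infty$ if $\kappa_1\ne0$, and
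to $0$ if $\kappa_1=0$ and $a<0$. Hence $\rho$ is not increasing when $V$ is large. In
neither case is the theory complete.

We therefore need $\max(\kappa_2,\kappa_3)>0$. Then $y^2\sigma$ has a positive zero, so
$y_+$ is finite, and
\be
d\equiv\frac1{y_+}=\frac14\left(3a+\sqrt{a^2+8(\kappa_2-\kappa_3)^2}\right).
\ee
The zero of $D$ is simple. By~\eqref{ZG}, $\rho\to+\infty$ at $y_+$ if and only if
$Z'(y_+)>0$. By~\eqref{Zprime}, this holds for all $V\ge0$ exactly when
\be
\label{C1}
\boxed{\;\max(\kappa_2,\kappa_3)>0\,,\qquad \frac d3\le\kappa_1\le d\,,\qquad
\beta>2\kappa_1-\frac{4d}{3}\;}
\ee
Admissibility also requires $P_{YY}\ge0$ at $Y=0$, the familiar positivity
condition~\cite{Adams}. By~\eqref{series}, it holds for all $V\ge0$ exactly when
\be
\label{C2}
\boxed{\;\beta\ge2(\kappa_1-a)\,,\qquad (\kappa_1-a)^2\le\frac{3a^2}{8}+\frac b2\;}
\ee

\subsection{Sufficiency}

These conditions involve only the two ends of the velocity range. We now show that they make
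$P_{0,Y}$ and $Q_Y$ non-decreasing on all of it, and that~\eqref{C1} alone does so when
$b\ge0$.

By rescaling we set $d=1$, so that $0\le y<1$, $1/3\le\kappa_1\le1$ and $\ell<2/3$. Since $P$
is symmetric in $\kappa_2$ and $\kappa_3$, we take $\kappa_3\le\kappa_2$. Positivity of
$\sigma$ gives $\kappa_2<1$, and $D(1)=0$ reads $(3-4\kappa_2)(3-4\kappa_3)=1$. Both factors
exceed $-1$, so both are positive. Using also $a^2\ge4b$, we find
\be
\label{normal}
\kappa_2\ge\frac12\,,\qquad a=\frac{2+4b}{3}\,,\qquad b\le\frac14\,,\qquad
D=(1-y)(1-2by)\,,\qquad \kappa\ge\frac{2-4b}{3}\ge\frac13\,.
\ee
Consider the function
\be
h=\frac yD-\frac{y}{3\sigma}\,,\qquad h'=\frac{1-2by^2}{D^2}-\frac{1-by^2}{3\sigma^2}\,,
\ee
and note that
$D/\sigma=1-\frac12\sum_{i=2,3}\kappa_iy/(1-\kappa_iy)$. If $b\ge0$, then $D\le\sigma$ and
$3\sigma^2h'\ge2-5by^2>0$. If $b<0$, then $D\le3\sigma/2$ and $1-2by^2\ge1-by^2$, so again
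$h'>0$. Thus $h$ is non-negative and increasing. From~\eqref{ZG},
\be
\label{pl}
P_{0,Y}\equiv p_\ell=\frac{1-\frac32\ell y}{D}-\frac{1-\ell y}{2\sigma}\,,\qquad
\frac{\partial p_\ell}{\partial\ell}=-\frac32h\,.
\ee
Lowering $\ell$ adds an increasing function to $p_\ell$, so it is enough to treat the upper
limit of $\ell$.

\paragraph{The case $b\ge0$.} We have
\be
p_{2/3}'=\frac{2b}{(1-2by)^2}-\frac{b(1-y)(2-y)}{3\sigma^2}\ge\frac{5b}{4(1-2by)^2}\ge0\,.
\ee
Here we used $(1-y)(2-y)\le\frac94(1-\frac23y)^2$ and
$\sigma-(1-\frac23y)(1-2by)=\frac13by(2-y)\ge0$. For $Q$ we decompose the coefficient of $V$
in~\eqref{Zprime} as
\be
(1-\kappa_1y)(3\kappa_1y-1)=-(1-y)\left(1-\frac y3\right)+\frac43(3\kappa_1-1)\,y(1-y)
+(1-\kappa_1)(3\kappa_1-1)\,y^2\,.
\ee
Since~\eqref{ZG} is linear in $Z$, this gives
\be
Q_Y=\frac{1-y/3}{3\sigma}\cdot\frac{1-2b-by}{1-2by}+\frac43(3\kappa_1-1)\,p_{2/3}
+(1-\kappa_1)(3\kappa_1-1)\,h\,.
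\ee
The first fraction is positive and increasing, because $\kappa_2\ge1/2$ and $\kappa_3\ge0$.
The second is positive, with derivative $b(1-4b)/(1-2by)^2\ge0$. The other two terms are
non-decreasing functions with non-negative coefficients.

\paragraph{The case $b<0$.} Now we use~\eqref{C2}, which says that $\ell\le a$ and
$\Delta\ge0$. From~\eqref{pl},
\be
p_a=\frac12+2|b|\left(yh+\frac{y^2}{12\sigma}\right).
\ee
This is increasing, since each factor $y/(1-\kappa_iy)$ is. For $Q$ we set $e=2b$, which
satisfies $e\le\kappa_3<0$ because $\kappa_2\ge1/2$. Partial fractions give
\begin{align}
Q_Y={}&\frac{(1-\kappa_1)(3\kappa_1-1)}{(1-e)(1-y)}
+\frac{(\kappa_1-e)(3\kappa_1-e)}{(1-e)(1-ey)}\nonumber\\
&+\frac{(\kappa_1-\kappa_2)^2}{(\kappa_2-\kappa_3)(1-\kappa_2y)}
-\frac{(\kappa_1-\kappa_3)^2}{(\kappa_2-\kappa_3)(1-\kappa_3y)}\,.
\end{align}
We differentiate and multiply by $(1-ey)^2$. The second term becomes a constant. Each of the
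others becomes a non-negative multiple of $[(1-ey)/(1-cy)]^2$, with $c=1$, $\kappa_2$ or
$\kappa_3$. These are non-decreasing because $c\ge e$. Therefore
$(1-ey)^2Q_Y'\ge Q_Y'(0)=2\Delta\ge0$.

\medskip
In both cases $P_{YY}\ge0$ and $\rho_Y\ge P_Y\ge\bar K/2>0$. Also $u>0$, since
$\kappa_1\le d$. This completes the classification.

\emph{A theory with derivative couplings is admissible if and only if~\eqref{C1}
and~\eqref{C2} hold. If $\kappa_2\kappa_3\ge0$, then completeness, admissibility
and~\eqref{C1} are all equivalent.}

For the two constrained formulations of section~\ref{model} the conditions become
\begin{align}
\label{winP}
\alpha_3=0:&\qquad \alpha_2>0\,,\qquad \frac{\alpha_2}{2}\le-\alpha_1\le\frac{3\alpha_2}{2}\,,
\qquad \beta>-2(\alpha_1+\alpha_2)\,,\\
\label{winEC}
\text{Einstein--Cartan}:&\qquad a=\alpha_2-\alpha_3>0\,,\qquad \frac a3\le-\alpha_1\le a\,,
\qquad \beta>-2\alpha_1-\frac{4a}{3}\,.
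\end{align}
The Einstein-tensor coupling with $\kappa>0$ is admissible for every $\beta\ge0$. So is the
coupling $\alpha_1=-\alpha_2/2<0$ of~\cite{GKLP}. The disformal map fails at $y_+$, a point
already noticed in~\cite{GZ}. In an admissible theory it acts as a speed limit that would
take infinite energy density to reach.

\section{Inflation}
\label{inflation}

We assume that $\kappa>0$. We take $V$ to be smooth, with $V(0)=0$, $\phi V'>0$ for
$\phi\ne0$, and $V\to\infty$ as $|\phi|\to\infty$. Primes now denote $\dd/\dd\phi$. In a flat
expanding universe,
\be
\label{eom}
3H^2=\rho\,,\qquad 2\rho_Y\ddot\phi+6HP_Y\dot\phi+\rho_\phi=0\,,\qquad \dot\rho=-6HYP_Y\,.
\ee
We consider solutions that start in a regular state with $\phi=\phi_i>0$, $\dot\phi\le0$ and
energy density below the plateau, $\rho<1/(4\beta)$. For $\beta=0$ we read $1/(4\beta)$ as
infinite. A field released from rest is an example. Whenever $\dot\phi=0$ we have
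$\bar K\ddot\phi=-\bar U'$, so the field decreases monotonically while $\phi>0$. We can
therefore use $\phi$ as the time variable, as in the Hamilton--Jacobi method~\cite{SB}:
\be
\label{HJ}
\frac{\dd\rho}{\dd\phi}=\sqrt{3\rho}\,J\,,\qquad
J=\frac{\partial P}{\partial v}=2vP_Y\,,\qquad \rho=Jv-P\,,\qquad v=|\dot\phi|\,.
\ee

\subsection{The exit}

We first limit the energy that the field can lose to friction. By~\eqref{series} there is a
$Y_0>0$ such that all states with $Y\le Y_0$ are regular, whatever the value of $V$. Let
$\rho_0$ be any constant with $\rho_0\ge P_0(Y_0)$. Since $Q\le0$, we have
$P(\phi,Y_0)\le\rho_0$. On regular states $P$ is convex in $v$, because
$\partial_v^2P=2\rho_Y$. It thus lies above its tangents, so that
$P(\phi,Y_0)\ge J\sqrt{Y_0}-\rho$ and $J\le(\rho+\rho_0)/\sqrt{Y_0}$. We insert this
in~\eqref{HJ}, integrate, and use $\rho\ge\bar U$. For $0\le\phi\le\phi_1\le\phi_i$, a
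regular solution obeys
\be
\label{loss}
\arctan\sqrt{\frac{\rho(\phi)}{\rho_0}}\;\ge\;\arctan\sqrt{\frac{\bar U(\phi_1)}{\rho_0}}
-\sqrt{\frac{3\rho_0}{4Y_0}}\;\phi_1\,.
\ee

Next, a solution that stays regular forever reaches $\phi=0$ in finite time. Otherwise
$\phi$ would decrease to a limit $\phi_\infty\ge0$. If $\phi_\infty>0$, then~\eqref{eom}
gives $\ddot\phi\le-c<0$ whenever $v$ is below some fixed $\delta>0$. Eventually
$v\ge\delta$, which contradicts convergence. If $\phi_\infty=0$, then $v\to0$ along a sequence
of times, so the monotonic function $\rho$ tends to zero and the solution approaches the
vacuum. There $J/\sqrt\rho$ is bounded, and hence so is $\dd\ln\rho/\dd\phi$. But then $\rho$
cannot fall to zero over a finite range of $\phi$.

At $\phi=0$ the pressure is $P_0>0$, so $\epsilon=-\dot H/H^2>3/2$ and inflation has already
ended. Whether the field gets there is decided by the condition
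\be
\label{exit}
\boxed{\;\rho_c(V)\ge\frac1{4\beta}\quad\text{for all }V\ge0\;}
\ee

\emph{If~\eqref{exit} holds, then for every potential of the above class all these solutions
stay regular forever, pass through $\phi=0$ and tend to the vacuum. If it fails, fix
$\phi_i$ and multiply any such potential by a sufficiently large constant. Then every one of
these solutions ceases to be regular in finite time, without passing through $\phi=0$.}

For the first statement, let $\rho_i<1/(4\beta)$ be the initial energy density. The
inequalities $\bar U\le\rho\le\rho_i$ confine $V$ and $\phi$ to compact intervals. For each
such $V$ there is a regular state with $\rho>\rho_i$, and by continuity the same value of $y$
serves for nearby $V$. The regular states with $\rho\le\rho_i$ therefore form a compact set,
which the solution cannot leave. The only invariant set in it with $\dot\rho=0$ is the
vacuum, so LaSalle's invariance principle gives the convergence.

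For the second statement, let $\rho_c(V_1)<1/(4\beta)$. Choose $\phi_1$ so small that the
right-hand side of~\eqref{loss}, with $\bar U$ replaced by $1/(4\beta)$, exceeds
$\arctan\sqrt{\rho_c(V_1)/\rho_0}$. As the potential is scaled up, $V(\phi_1)$ exceeds $V_1$
and $\bar U(\phi_1)\to1/(4\beta)$. A regular solution reaching $\phi=0$ would then cross
$V=V_1$ with $\rho>\rho_c(V_1)$, which is impossible. By the preceding argument, the solution
cannot stay regular forever.

Every complete theory satisfies~\eqref{exit}. The range adopted in~\cite{GKT} is
$\alpha_3=0$, $\alpha_2>0$ and $\alpha_1+\alpha_2<0$. Including its boundary $\alpha_2=0$, it
corresponds to $\kappa_3=0$ and $0\le\kappa_2<\kappa_1$. In this case
$P_0=Y/2-(\ell-\kappa_2)y^2/(2s)$. For $\ell>\kappa_2$, eq.~\eqref{ZG} gives at $V=0$
\be
\label{ceiling}
\rho=\frac Y2-\frac32(\ell-\kappa_2)\frac{y^2(1-\frac12\kappa_2y)}{s\,(1-\frac32\kappa_2y)}
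\le\frac Y2-\frac32(\ell-\kappa_2)Y^2\le\frac1{12\,(2|\alpha_1+\alpha_2|-\beta)}\,.
\ee
The criterion~\eqref{exit} therefore fails whenever
\be
\label{fail}
\beta<\frac32|\alpha_1+\alpha_2|\,.
\ee

In particular, let $\kappa\to\infty$ at fixed $\beta$ and fixed $\alpha_2/\alpha_1$. We can
choose $Y_0\propto1/\kappa$, since the $\beta$ terms only increase $u$ and $\rho_Y$ apart from
a positive overall factor, and we can take $\rho_0=Y_0/2$. Then $\rho_c(0)/\rho_0$ stays
bounded. On the other hand $\bar U(\phi_1)/\rho_0\to\infty$ for every fixed $\phi_1$, provided
that the amplitude of $V$ stays bounded away from zero. For small $\phi_1$, eq.~\eqref{loss}
then contradicts $\rho\le\rho_c(0)$ at $\phi=0$. Throughout this range, a sufficiently large
derivative coupling prevents a regular exit.

For $\alpha_2=0$ the threshold~\eqref{fail} is exact. In that case $\kappa=4\kappa_1$ and
\be
\label{pure}
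(1+4\beta V)\rho=V+\frac12(1+\kappa V)Y-\frac34\big[\kappa_1(2+\kappa V)-\beta\big]Y^2\,,
\ee
while $u>0$ for $\beta\ge\kappa_1$. Maximizing over $Y$ turns~\eqref{exit} into
$\beta(4+2\kappa V+\kappa^2V^2)\ge3\kappa_1(2+\kappa V)$. This holds for all $V\ge0$ when
$\beta\ge3\kappa_1/2=3|\tilde\alpha|/8$.

\subsection{The slow-roll phase}

We now take admissible couplings and assume that $V'/V$ is non-increasing for $\phi>0$, as it
is for monomials. The potential slow-roll parameter and its value at $\beta=0$,
\be
\epsilon_{\bar U}=\frac1{2\bar K}\left(\frac{\bar U'}{\bar U}\right)^2
=\frac{\epsilon_0}{1+4\beta V}\,,\qquad
\epsilon_0=\frac{1}{2(1+\kappa V)}\left(\frac{V'}V\right)^2,
\ee
then decrease with $\phi$. Convexity of $P$ in $Y$ gives $-\bar U\ge P-YP_Y$ and
$P\ge-\bar U+\bar Kv^2/2$. The second inequality implies
$\rho=Jv-P\le\bar U+J^2/(2\bar K)$. With $z=1-\bar U/\rho$ and $\epsilon=3YP_Y/\rho$, we
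obtain
\be
\epsilon\le3z\,,\qquad J^2\ge2\bar K\rho z\,.
\ee
Equation~\eqref{HJ} now yields
\be
\frac{\dd z}{\dd\phi}=(1-z)\left(\frac{\sqrt3J}{\sqrt\rho}-\frac{\bar U'}{\bar U}\right)
\ge(1-z)\sqrt{2\bar K}\left(\sqrt{3z}-\sqrt{\epsilon_{\bar U}}\right).
\ee
Thus $3z-\epsilon_{\bar U}$ increases with $\phi$ wherever it is positive. If it were positive
at some $\phi<\phi_i$, it would also be positive at $\phi_i$. We assume from now on that
$3z\le\epsilon_{\bar U}$ initially, as for a field released from rest. It follows that, for
all $0<\phi\le\phi_i$,
\be
\label{compare}
\epsilon\le3z\le\epsilon_{\bar U}\,,\qquad
\frac1\rho\ge\frac{1-\epsilon_{\bar U}/3}{\bar U}=4\beta+\frac{1-\epsilon_0/3}{V}\,.
\ee
These inequalities hold for the exact solution. Their derivation also applies in the absence
of derivative couplings.

They also control the expansion in the kinetic term. We have
$\bar KY/2\le\rho-\bar U=\bar Uz/(1-z)$, so that
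\be
\kappa Y\le\epsilon_0\,,\qquad 4\beta Y\le\epsilon_0\qquad\text{whenever }\epsilon_0\le1\,.
\ee
Moreover~\eqref{normal} gives $|\kappa_i|\le3\kappa$ and $a\le3\kappa$. The higher kinetic
terms are therefore of relative order $\epsilon_0$ at horizon crossing. At leading order in
slow roll $Y\simeq\frac23\epsilon_{\bar U}\bar U/\bar K$, and
\be
0\le c_s^{-2}-1\simeq\frac{16\,\epsilon_{\bar U}V}{3(1+\kappa V)^2}
\left(\frac{a-\ell}{2}+V\Delta\right)\le\frac83\epsilon_0\,.
\ee
The last step uses $(a-\ell)/2=(3a-\kappa)/8+\beta/4\le\kappa+\beta/4$, together with
$\Delta\le\kappa^2/2-(a-3\kappa)^2/16$, which follows from $b\le a^2/4$. To the same order the
spectra of $k$-inflation~\cite{GM} give
\be
\label{obs}
N_\star\simeq\int_0^{\phi_\star}\frac{V(1+\kappa V)}{V'}\dd\phi\,,\quad
A_s\simeq\frac{V_\star}{24\pi^2\epsilon_{0\star}}\,,\quad
n_s\simeq1-\frac{\dd\ln A_s}{\dd N_\star}\,,\quad
\frac1r\simeq\frac1{16\epsilon_{0\star}}+6\pi^2A_s\beta\,.
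\ee
These are the predictions of~\cite{GKT} with $\tilde\alpha=4\alpha_1+\alpha_2-\alpha_3$. They
depend on the derivative couplings only through $\kappa$, whereas the exit depends on the
couplings separately.

Current CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI BAO data shifts the
index to $n_s=0.9728\pm0.0029$~\cite{Balkenhol}. In the numbers below we use
$A_s=2.1\times10^{-9}$ and $N_\star=55$.

\subsection{The quadratic model}

For $V=m^2\phi^2/2$ we have $\epsilon_0=m^2/[V(1+\kappa V)]$. We define
\be
\xi=1+\kappa V_\star\,,\qquad \tau=\frac{\xi(\xi-1)}{\xi+1}\,,\qquad
V_\infty=\frac{3\pi^2A_s}{N_\star^{3/2}}\simeq1.52\times10^{-10}\,.
\ee
Equation~\eqref{obs} gives $\kappa m^2=(\xi^2-1)/(4N_\star)$ and
$\kappa V_\infty=\tau/(2\sqrt{N_\star})$. Now $\tau\le\xi-1$, and
$\tau^2+4\tau=\xi^2-1+(\xi-1)^2/(\xi+1)^2$. For $N_\star\ge4$ the normalized mass therefore
satisfies
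\be
\label{mass}
\kappa V_\infty^2\le m^2\le V_\infty(1+\kappa V_\infty)\,.
\ee
For $\kappa V_\star\gg1$ one has $n_s\simeq1-3/(2N_\star)\simeq0.973$, and $r\simeq0.007$ for
$\beta=10^9$~\cite{GKT}. Large coupling thus fits the combined data well.

To see how restrictive the exit is, take $\alpha_2=\alpha_3=0$ and $0<\beta<\kappa/2$.
By~\eqref{pure} we may use $Y_0=2/(3\kappa)$ and $\rho_0=Y_0/2$. Equations~\eqref{loss}
and~\eqref{ceiling} exclude a regular exit if, for some $\phi_1\le\phi_i$,
\be
\label{test}
\arctan\sqrt{3\kappa\bar U(\phi_1)}-\frac{\sqrt6}{4}\phi_1>
\arctan\sqrt{\frac{\kappa}{2\kappa-4\beta}}\,.
\ee
For $\beta=10^9$, $\kappa=2\times10^{10}$ and $\phi_1=0.6$, the lower bound in~\eqref{mass}
gives $3\kappa\bar U>3.7$. The left-hand side then exceeds $0.72$, while the right-hand side
is $0.64$. These estimates only improve as $\kappa$ grows. For this $\beta$, all
$|\tilde\alpha|\ge2\times10^{10}$ are therefore excluded, whereas~\cite{GKT} allows values up
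to about $4\times10^{19}$. For the Einstein-tensor coupling the exit is regular at every
$\kappa$.

\subsection{The quartic model}

For $V=\lambda\phi^4/4$ we have $\epsilon_0=4\sqrt{\lambda/V}/(1+\kappa V)$. For
$\kappa V_\star\gg1$ one finds~\cite{GKT}
\be
\label{quartic}
\lambda\simeq\frac{32\pi^6A_s^3\kappa^2}{9N_\star^5}\,,\qquad
n_s\simeq1-\frac5{3N_\star}\simeq0.970\,,
\ee
and again $r\simeq0.007$ for $\beta=10^9$. The electroweak value of the Higgs self-coupling,
$\lambda\simeq0.13$, corresponds to $\kappa\simeq1.4\times10^{15}$. With $\phi_1=0.1$ the two
sides of~\eqref{test} are then $1.51$ and $0.62$. This model has no regular exit if the
derivative coupling is to $\cR$ alone. It does have one for all couplings that
satisfy~\eqref{winP} or~\eqref{winEC}.

\section{Reheating}
\label{reheating}

The highest reheating temperature corresponds to an instantaneous conversion into radiation
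of the energy density $\rho_{\rm end}$ present when $\epsilon$ first reaches unity,
\be
T_{\rm max}=\left(\frac{30\,\rho_{\rm end}}{\pi^2g_\star}\right)^{1/4}
\simeq0.411\,\rho_{\rm end}^{1/4}\qquad(g_\star=106.75)\,.
\ee
We keep the assumptions that led to~\eqref{compare}. Let $\phi_e\le\phi_0$ be the field values
at which $\epsilon_{\bar U}=1$ and $\epsilon_0=1$, respectively, and let $\phi_i\ge\phi_0$.
Since $\epsilon\le\epsilon_{\bar U}$, inflation cannot end at $\phi>\phi_e$. The energy
density decreases with time, so~\eqref{compare} gives
\be
\label{rhobound}
\boxed{\;\frac1{\rho_{\rm end}}\ge4\beta
+\max_{\phi_e\le\phi\le\phi_i}\frac{1-\epsilon_0(\phi)/3}{V(\phi)}
\ge4\beta+\frac{2}{3V(\phi_0)}\;}
\ee
Choosing $\phi=\phi_e$ shows that the estimate $\frac32\bar U(\phi_e)$ used in~\cite{GKT} is
an upper bound on $\rho_{\rm end}$. Choosing $\phi=\phi_0$, which does not depend on $\beta$,
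gives the second inequality. In particular $\rho_{\rm end}<1/(4\beta)$, or
\be
\label{Tbeta}
T_{\rm max}<\left(\frac{15}{2\pi^2g_\star\beta}\right)^{1/4}
\simeq7.1\times10^{17}\beta^{-1/4}\GeV\,.
\ee
This is the bound that Lahanas~\cite{Lahanas} obtained without derivative couplings.
Equation~\eqref{rhobound} extends it to all admissible couplings and strengthens it at every
finite $\beta$.

The coefficient in~\eqref{Tbeta} remains optimal in the presence of derivative couplings. Let
$\beta\to\infty$ with the potential and the $\kappa_i$ fixed. In~\eqref{loss} we take
$Y_0=1/\beta$ and $\rho_0=P_0(Y_0)$, so that $4\beta\rho_0\to3$ and
$4\beta\bar U(\phi_1)\to1$. The right-hand side tends to $\pi/6-3\phi_1/4$, and $\phi_1$ is
arbitrarily small. Since $\rho_{\rm end}$ exceeds the energy density at $\phi=0$, we conclude
that
\be
\lim_{\beta\to\infty}4\beta\rho_{\rm end}=1\,.
\ee
The slow-roll estimate gives $3/2$ for this limit. The corresponding temperature
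$7.8\times10^{17}\beta^{-1/4}\GeV$ of~\cite{GKT} is therefore never reached.

In the quadratic model $V(\phi_0)[1+\kappa V(\phi_0)]=m^2$. The upper bound in~\eqref{mass}
then gives $V(\phi_0)\le V_\infty$, so for every admissible coupling
\be
T_{\rm max}\le3.9\times10^{15}\left(1+\frac{\beta}{1.1\times10^9}\right)^{-1/4}\GeV\,.
\ee
In the quartic model $V(\phi_0)[1+\kappa V(\phi_0)]^2=16\lambda$, and hence
$V(\phi_0)\le(16\lambda/\kappa^2)^{1/3}$. In the regime of~\eqref{quartic} this gives
\be
T_{\rm max}\lesssim3.5\times10^{15}\left(1+\frac{\beta}{1.7\times10^9}\right)^{-1/4}\GeV\,.
\ee
In these two results the slow-roll approximation enters only through the normalization of
$m^2$ and $\lambda$ at horizon crossing.

\section{Summary}
\label{summary}

We have shown that quadratic metric-affine gravity with derivative couplings to the Ricci
scalar, the Ricci tensor and the co-Ricci tensor is exactly GR with the $k$-essence
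Lagrangian~\eqref{P}. The Einstein--Cartan theory is the special case~\eqref{EC}. In the
minimal model, the inequalities~\eqref{C1} and~\eqref{C2} are necessary and sufficient for the
scalar to be stable and subluminal at every energy density and for every non-negative
potential.

The condition~\eqref{exit} decides whether the inflaton can always reach the minimum. In the
range of couplings considered previously, it fails once $|\alpha_1+\alpha_2|>2\beta/3$.
Admissible couplings give the same leading values of $n_s$ and $r$, have a regular exit at any
strength, and obey the reheating bound~\eqref{rhobound}.

Our dynamical results are classical and concern homogeneous backgrounds, and stability here
means the absence of ghosts and gradient instabilities. Long-wavelength perturbations may
still grow during preheating, as they do without derivative couplings~\cite{KTV}. That stage
can be studied with~\eqref{P}, which also holds for inhomogeneous fields wherever the
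map~\eqref{map} is invertible.

\end{document}
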